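# Optimal optical sensing of magnetic fields using postselection and rotation-preserving recycling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postselected amplification with power recycling was recently proposed for Faraday magnetometry. For a round-trip loss $\gamma$, it enhances the signal-to-noise ratio by at most $\gamma^{-1/2}$, and its continuous-wave form needs a phase-locked loop. In this work we find the largest enhancement that any passive recycling network can reach with laser light, and we construct schemes that reach it. Without a phase lock, the optimum is $\sqrt{8/e}/\gamma$ for small $\gamma$. It is attained by a static multipass cell containing a partial polarizer, whose Fisher information exceeds that of the best ordinary multipass cell by a factor $e/2$. With a phase lock, we obtain the exact optimum for every finite number of passes and every squeezing level. It approaches the resonant-cavity limit exponentially in the number of passes, whereas a fixed cavity does so only as a power law. We also analyze several non-ideal effects.

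## I. Introduction

Weak-value amplification [1] concentrates a small signal in a few postselected photons. By itself it does not improve the shot-noise-limited signal-to-noise ratio (SNR). An improvement becomes possible when the rejected photons are recycled [2–4], and a further one when the signal is recycled too [5,6].

For magnetic-field sensing, Niu *et al.* placed a Faraday crystal in a Mach-Zehnder interferometer and combined postselection with pulsed [7] and continuous-wave (CW) [8] recycling. Their loop resets the polarization on every round trip. The SNR enhancement is therefore at most $\gamma^{-1/2}$, where $\gamma$ is the round-trip loss. In the CW case it also requires the loop phase to stay within a narrow window.

Two older methods let the Faraday rotation accumulate, and both give an enhancement of order $1/\gamma$. A multipass cell [9] needs no phase lock. It reaches at most a fraction $4/e^2\simeq0.541$ of the quantum limit on Fisher information per incident photon, or $0.648$ per absorbed photon [10,11]. A resonant cavity [12–14], when critically coupled, reaches the quantum limit itself [15–17], but only on resonance and in steady state.

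Sequences with interference between the passes also beat the multipass value per absorbed photon. They were found numerically by Birchall *et al.* [10] and developed by Koppell and Kasevich [16] and by Yu *et al.* [18]. These sequences need a known phase between the sample arm and a reference arm.

In this work we optimize over all passive networks in the two situations where the cavity limit is out of reach: the loop phase is uncontrolled, or the number of passes is finite. To our knowledge neither optimum was known. In the first situation, the best scheme postselects part of the rotated polarization on each pass and recycles the rest without resetting it. It raises both multipass constants to $2/e\simeq0.736$. In the second situation, the best scheme loads, holds and releases the light in three stages. It outperforms the multipass cell whenever the number of passes exceeds $1/\gamma$.

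## II. Setup and reference schemes

A field $B$ rotates linear polarization by an angle $\theta\propto B$ on each pass through the crystal. One round trip multiplies the field amplitude by $\sqrt\eta\,e^{i\varphi}e^{\theta J}$, where

$$\eta=1-\gamma\in(0,1),\qquad J=|V\rangle\langle H|-|H\rangle\langle V| .$$

The loop phase $\varphi$ is common to both polarizations. It is measured relative to any path outside the loop.

A general recycling network with $M$ passes has the transfer matrix

$$T=W_ML_M\cdots W_1L_1W_0,\qquad L_j=\sqrt\eta\,e^{i\varphi}e^{\theta J_j}\Pi_j+(1-\Pi_j).\tag{1}$$

It acts on any finite number of modes, labeled by path, time bin and polarization. The projector $\Pi_j$ selects the modes that make a round trip at step $j$. The generator $J_j$ equals $J$ on those of them that cross the crystal and vanishes on all others, so $\|J_j\|\le1$.

The unitaries $W_j$ are arbitrary but independent of $\theta$ and $\varphi$. They describe beam splitters, wave plates, switches and lossless delay lines. Polarizers and extra losses send light into unread modes, which can only reduce the information. A cavity in steady state is the limit $M\to\infty$.

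For a coherent input with amplitude vector $\alpha$ and photon number $N=\|\alpha\|^2$, the output is coherent. Its quantum Fisher information and the rescaled SNR are

$$F=4\|\dot T\alpha\|^2,\qquad \widetilde R=\sqrt{F/N},\tag{2}$$

where a dot denotes $\partial_\theta$. The SNR itself is $\theta\sqrt N\,\widetilde R$, as in Ref. [8]. Specific schemes are evaluated at $\theta\to0$, while the upper bounds in Sec. III hold at every $\theta$. We write $D=N-\|T\alpha\|^2$ for the number of photons absorbed or scattered in the loop.

Three schemes serve as references. The scheme of Ref. [8] has an input coupler with $r^2+t^2=1$ and a round-trip factor $\mathcal Z$ with $|\mathcal Z|^2\le\eta$. It gives

$$\widetilde R=\frac{t}{|1-r\mathcal Z|}\le\frac1{\sqrt{1-|\mathcal Z|^2}}\le\frac1{\sqrt\gamma}.\tag{3}$$

That work charges no loss to the last pass, whereas we do, so our comparisons slightly favor it.

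A multipass cell gives $\widetilde R=2M\eta^{M/2}$. For small $\gamma$, the maximum over $M$ is $4/(e\gamma)$.

A ring cavity with a fixed coupler has $T=-r+t^2L(1-rL)^{-1}$ in steady state, so

$$\widetilde R=\frac{2\sqrt\eta\,t^2}{|1-r\sqrt\eta e^{i\varphi}|^2}\le\frac{2\sqrt\eta}{g(\varphi)},\qquad g(\varphi)=\frac{\gamma+\sqrt{\gamma^2+4\eta\sin^2\varphi}}{2}.\tag{4}$$

The inequality holds because $|1-r\sqrt\eta e^{i\varphi}|^2-g(1-r^2)$ is a convex quadratic in $r$ with zero discriminant. At $\varphi=0$ and $r=\sqrt\eta$ one obtains the known cavity limit

$$\widetilde R_\infty=2\sqrt\eta/\gamma .$$

## III. Rotation-preserving recycling and main results

### A. Without a phase lock

Let $\overline F$ and $\overline D$ be averages over a uniformly distributed $\varphi$, and set

$$k=\min\{M,\lfloor1/\gamma\rfloor\}.$$

Our first result is that every network (1) with coherent input obeys

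$$\frac{\overline F}{N}\le\widetilde R_{\rm free}^2\equiv4\left[k^2\eta^k+\frac{\eta\,(\eta^k-\eta^M)}{\gamma^2}\right],\qquad \frac{\overline F}{\overline D}\le\frac{\widetilde R_{\rm free}^2}{1-\eta^M},\tag{5}$$

and that one scheme attains both bounds at every value of $\varphi$. Hence Eq. (5) is also the exact optimum for the worst case over $\varphi$. For $\gamma\ll1$ and $\gamma M\gg1$,

$$\widetilde R_{\rm free}\simeq\frac{\sqrt{8/e}}{\gamma},\qquad \frac{\widetilde R_{\rm free}^2}{\widetilde R_\infty^2}\simeq\frac2e .\tag{6}$$

*The scheme.* Send $H$-polarized light into a multipass cell. If $k=M$, detect it after the last pass, which gives Eq. (5) directly. Otherwise, place a partial polarizer after each pass $j$ with $k\le j<M$. It keeps all of the $H$ component, keeps the $V$ amplitude with a factor $r_j$, and ejects the rest toward the detectors. We choose

$$r_k=\frac{\eta}{\gamma k},\qquad r_j=\eta\quad(k<j<M).\tag{7}$$

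Here $r_k<1$, because $k>1/\gamma-1=\eta/\gamma$. After pass $M$ all remaining light is ejected.

Let $q_j\theta$ be the polarization angle entering pass $j$. Then $q_k=k-1$ and $q_{j+1}=r_j(q_j+1)$, so $q_j=\eta/\gamma$ for every $j>k$. Adding up the ejected $V$ light gives

$$\frac{F}{4N}=\eta^k\Big(k^2-\frac{\eta^2}{\gamma^2}\Big)+\sum_{j=k+1}^{M-1}\eta^j\,\frac{1-\eta^2}{\gamma^2}+\frac{\eta^M}{\gamma^2}=\frac{\widetilde R^2_{\rm free}}{4}.\tag{8}$$

Also $D=N(1-\eta^M)$, so both bounds in Eq. (5) are attained.

All paths to a given exit make the same number of passes. The loop phase is thus an overall factor at each exit, even if it changes from pass to pass. When the passes are spatially separated, the device is static and works with CW light.

The choice (7) has a simple meaning. Per $H$ photon, one pass changes the number of $V$ photons by $[\eta(q+1)^2-q^2]\theta^2$, which is largest at $q=\eta/\gamma$. An ordinary cell runs through this angle and beyond it. The partial polarizer holds the light there and extracts the surplus. A related idea is used for qubits in Ref. [19], where a drive stabilizes one Bloch component to beat the Ramsey protocol.

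*Postselected amplification.* To read the sign of $\theta$, multiply both kept amplitudes at each polarizer by $\sqrt{1-p}$, so that a fraction $p$ of the $H$ light is ejected too. The angles $q_j$ are unchanged. To first order in $\theta$, each exit with $k<j<M$ then carries the amplified angle

$$\tan\tilde\theta\simeq\frac\theta\gamma\sqrt{\frac{1-\eta^2(1-p)}{p}} .\tag{9}$$

Each term of Eq. (8) retains at least a fraction $(1-p)^M$ of its value. The amplification can therefore be made arbitrarily large at a vanishing cost in SNR.

At each exit, the amplitudes $c_\pm$ in the $\pm45^\circ$ basis are real up to a common phase. Poisson counts with means $c_\pm^2$ carry Fisher information $4(\dot c_+^2+\dot c_-^2)$. An ordinary polarimeter thus attains Eq. (2), with no local oscillator.

*Proof of the upper bounds.* Let $\alpha_1=W_0\alpha$ and $\alpha_{j+1}=W_jL_j\alpha_j$. Expand $\alpha_j=\sum_ne^{in\varphi}\alpha_j^{(n)}$, where $n$ counts completed round trips. Then

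$$\alpha_{j+1}^{(n)}=W_j\Big[(1-\Pi_j)\alpha_j^{(n)}+\sqrt\eta\,e^{\theta J_j}\Pi_j\alpha_j^{(n-1)}\Big],\tag{10}$$

and the two terms in the bracket are orthogonal. Define

$$x_n=\sum_{j=1}^M\|\Pi_j\alpha_j^{(n-1)}\|^2,\qquad y_n=\sum_{j=1}^M\|\Pi_j\dot\alpha_j^{(n-1)}\|^2,\qquad z_n=\|\dot\alpha_{M+1}^{(n)}\|^2 .$$

Note that $y_1=y_{M+1}=z_0=0$. Parseval's identity gives $\overline F=4\sum_nz_n$ and $\overline D=\gamma\sum_nx_n$.

Taking squared norms in Eq. (10) and summing over $j$ gives

$$\|\alpha_{M+1}^{(n)}\|^2+x_{n+1}=N\delta_{n0}+\eta x_n,$$

with $x_0=0$. Hence $x_1\le N$ and $x_{n+1}\le\eta x_n$. The same step applied to the derivative of Eq. (10), followed by the triangle inequality, gives

$$z_n+y_{n+1}=\eta\sum_j\big\|\Pi_j\dot\alpha_j^{(n-1)}+J_j\Pi_j\alpha_j^{(n-1)}\big\|^2\le\eta\big(\sqrt{y_n}+\sqrt{x_n}\big)^2 .\tag{11}$$

Now introduce the weights $Q_{n+1}=(n/k)\eta^{n-k}$ for $0\le n\le k$, and $Q_{n+1}=1$ for $n>k$. Since $k\le1/\gamma$, the sequence $n\eta^n$ is nondecreasing up to $n=k$, so $Q_n\le1$. Moreover,

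$$d_n\equiv Q_{n+1}-\eta Q_n=\begin{cases}\eta^{n-k}/k,&1\le n\le k,\\ \gamma,&n>k.\end{cases}$$

The Cauchy-Schwarz inequality gives

$$\big(\sqrt{y_n}+\sqrt{x_n}\big)^2\le Q_{n+1}\Big(\frac{y_n}{\eta Q_n}+\frac{x_n}{d_n}\Big),$$

where the first term on the right is absent for $n=1$. Dividing Eq. (11) by $Q_{n+1}\le1$, we obtain

$$z_n+\frac{y_{n+1}}{Q_{n+1}}\le\frac{y_n}{Q_n}+\frac{\eta x_n}{d_n}.$$

The $y$ terms cancel in the sum over $n$, leaving

$$\overline F\le4\eta\sum_{n=1}^M\frac{x_n}{d_n}\le4N\sum_{n=1}^M\frac{\eta^n}{d_n}=N\widetilde R_{\rm free}^2 .\tag{12}$$

This is the first bound.

For the second bound, note that $1/d_n$ is nondecreasing while $x_n/\eta^{n-1}$ is nonincreasing. Chebyshev's sum inequality with weights $\eta^{n-1}$ gives

$$\sum_n\frac{x_n}{d_n}\le\frac{\gamma\sum_nx_n}{1-\eta^M}\sum_n\frac{\eta^{n-1}}{d_n}.$$

Inserting this in the first inequality of Eq. (12) completes the proof.

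For $M>1/\gamma$, every ordinary multipass cell falls strictly below Eq. (5). With at most $k$ passes it gives at most $4k^2\eta^k$. With more passes it has $\sqrt{y_{k+1}/x_{k+1}}=k$, whereas equality in the Cauchy-Schwarz step requires the value $\eta/\gamma$.

### B. With a phase lock

We now set $\varphi=0$ and allow squeezed light. The input has mean amplitude $\alpha$, and every quadrature variance is at least $\sigma\in(0,1]$ in vacuum units. We define $F$ as the best homodyne information,

$$F=\max_w\frac{(\partial_\theta\langle X_w\rangle)^2}{{\rm Var}X_w},\qquad X_w=w^\dagger\hat c+{\rm h.c.},$$

where $\hat c$ is the vector of output annihilation operators. For coherent light this equals Eq. (2). For Gaussian light it is the part of the quantum Fisher information that grows with laser power [20].

To treat incident and absorbed photons together, we use the cost $K=D+\mu(N-D)$ with $0\le\mu\le1$. Thus $K=N$ for $\mu=1$ and $K=D$ for $\mu=0$.

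For real numbers $s\le s'$, let $\hat\jmath$ be the point of $[s,s']$ nearest to $j$. Put $u_j=\eta^{s-\hat\jmath}\ge1$ and $v_j=\eta^{\hat\jmath-s'}\ge1$. Fix $s$ and $s'$ by the two conditions

$$\mathcal U\equiv\gamma\sum_{j=1}^M\eta^{j-M-1}(u_j-1)=\mu,\qquad \mathcal V\equiv\gamma\sum_{j=1}^M\eta^{-j}(v_j-1)=\sigma .\tag{13}$$

Our second result is that the maximum over all networks (1) and all such inputs is

$$\max\frac FK=\widetilde R_\infty^2\;\eta^{\,s'-s}.\tag{14}$$

For coherent light and $K=N$ this has a closed form. Let $\ell\ge0$ be the smallest integer with $\gamma(M-2\ell-1)\le\eta^{\ell+1}$, and let $h=M-2\ell$. Then

$$\widetilde R_{\rm lock}=\eta^{h/2}\left[h+\sqrt{h^2+\frac{4\eta(1-\eta^\ell)}{\gamma^2}}\right].\tag{15}$$

*Existence of $s$ and $s'$.* Write $\Delta=s'-s$ and consider the rectangle $-\Delta_0\le s\le M$, $0\le\Delta\le\Delta_0$. On its four edges:

- $\mathcal U=0$ at $s=M$.
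- $\mathcal V=0$ at $s=-\Delta_0$.
- $\mathcal U=\mathcal V=0$ at $\Delta=0$.
- $\mathcal U+\mathcal V\ge\gamma(\eta^{-\Delta_0/2}-1)\ge2$ at $\Delta=\Delta_0$, for large $\Delta_0$, because $u_1v_1=\eta^{-\Delta_0}$.

The continuous functions $\mu\mathcal V-\sigma\mathcal U$ and $\mathcal U+\mathcal V-\mu-\sigma$ therefore each take opposite weak signs on one pair of opposite edges. By the Poincaré-Miranda theorem they have a common zero, and this zero solves Eq. (13).

*Upper bound.* Propagate the detected mode backward, with $\xi_M=W_M^\dagger w$ and $\xi_{j-1}=W_{j-1}^\dagger L_j^\dagger\xi_j$. Let $a_j=\|\Pi_j\alpha_j\|$ and $b_j=\|\Pi_j\xi_j\|$. The product rule gives

$$|\partial_\theta\langle X_w\rangle|=2\Big|{\rm Re}\sum_j\xi_j^\dagger\dot L_j\alpha_j\Big|\le2\sqrt\eta\sum_ja_jb_j .\tag{16}$$

Each step obeys $\|\alpha_{j+1}\|^2=\|\alpha_j\|^2-\gamma a_j^2\ge\eta\|\alpha_j\|^2$, and the same holds backward for $\xi_j$. Hence

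$$a_j^2\le\eta^{j-M-1}\|T\alpha\|^2,\qquad b_j^2\le\eta^{-j}\|\xi_0\|^2 .\tag{17}$$

The detected quadrature consists of the input quadrature along $\xi_0=T^\dagger w$, plus vacuum noise of variance $\|w\|^2-\|\xi_0\|^2=\gamma\sum_jb_j^2$. Using Eqs. (13) and (17), we find

$$K=\gamma\sum_ja_j^2+\mu\|T\alpha\|^2\ge\gamma\sum_ju_ja_j^2,\qquad {\rm Var}X_w\ge\gamma\sum_jb_j^2+\sigma\|\xi_0\|^2\ge\gamma\sum_jv_jb_j^2 .\tag{18}$$

Since $u_jv_j=\eta^{-\Delta}$ for every $j$, the Cauchy-Schwarz inequality gives

$$\Big(\sum_ja_jb_j\Big)^2\le\eta^\Delta\Big(\sum_ju_ja_j^2\Big)\Big(\sum_jv_jb_j^2\Big).\tag{19}$$

Equations (16), (18) and (19) give $F\le(4\eta/\gamma^2)\,\eta^\Delta K$.

*The scheme.* Use a single ring with a switchable, polarization-dependent coupler. At step $j=0,\dots,M$, the coupler maps the loop and input amplitudes $(c,f)$ to the new loop amplitude $rc+tf$ and the output $tc-rf$. Take $r_0=r_M=0$ for both polarizations. For $0<j<M$, take

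$$r_j^H=\sqrt\eta\,\frac{a_j}{a_{j+1}},\qquad r_j^V=\sqrt\eta\,\frac{b_{j+1}}{b_j},\qquad a_j=\eta^{|j-s|/2},\qquad b_j=\eta^{|j-s'|/2}.\tag{20}$$

These coefficients lie in $[\eta,1]$. Inject the $H$ amplitude $t_j^Ha_{j+1}$ at each step $j<M$, up to an overall scale. Inject a squeezed $V$ vacuum at step $0$. Detect the $V$ outputs at steps $j\ge1$ with weights $w_j=t_j^Vb_j$.

Substitution in the coupler relations shows that the forward amplitude entering pass $j$ is $a_j|H\rangle$, and that no $H$ light leaves before step $M$. Likewise, the backward amplitude is $b_j|V\rangle$, and $\xi_0$ lies entirely in the squeezed mode. So Eq. (16) is an equality, with $\|T\alpha\|^2=\eta a_M^2$ and $\|\xi_0\|^2=\eta b_1^2$.

The first inequality in Eq. (17) is tight wherever $u_j>1$, and the second wherever $v_j>1$. Therefore Eq. (18) is tight. Finally, $u_ja_j^2=v_jb_j^2=\eta^{|j-\hat\jmath|}$, so Eq. (19) is tight. This proves Eq. (14).

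The schedule has three stages. Before time $s$, a rising exponential loads the ring without reflection. Between $s$ and $s'$, the ring is closed. After $s'$, the $V$ light is released. The only penalty relative to the cavity limit is the survival probability $\eta^{s'-s}$ over the closed interval.

*Closed form.* For $\mu=\sigma=1$, take $s'=M+1-s$. The two conditions (13) then coincide and read $\gamma\sum_j\eta^{j-1}u_j=1$. Put $\kappa=\eta^{s-\ell-1}$, and assume that $u_j$ equals

- $1$ on the first $\ell$ passes,
- $\kappa\eta^{\ell+1-j}$ on the middle $h$ passes,
- $\eta^{-\Delta}=\kappa^2\eta^{1-h}$ on the last $\ell$ passes.

The condition becomes

$$\gamma h\kappa+\eta(1-\eta^\ell)\kappa^2=1 .$$

The assumed pattern requires $\kappa\ge1$, and also $\kappa\le1/\eta$ if $\ell\ge1$. These are equivalent to $\gamma(h-1)\le\eta^{\ell+1}$ and $\gamma(h+1)\ge\eta^\ell$, which hold by the definition of $\ell$. That definition also ensures $h\ge0$. If $h=0$, then $\eta^{-\Delta}=1/(1-\eta^\ell)>1$, so $s<s'$ as required. Solving for $\kappa$ and using $\widetilde R=2\eta^{h/2}/(\gamma\kappa)$ gives Eq. (15).

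*Special cases.* For $M\le1/\gamma$, Eq. (15) reduces to the multipass value, so nothing can improve on that cell. For even $M$ with $\eta^{M/2}<\gamma$, it gives

$$\widetilde R_{\rm lock}^2=\widetilde R_\infty^2\,(1-\eta^{M/2}).\tag{21}$$

For $\gamma\to0$ at fixed $\tau=\gamma M\ge1$, it gives $\widetilde R^2_{\rm lock}/\widetilde R_\infty^2=e^{-\Delta}$, where $\Delta\le1$ solves $\Delta e^{-\Delta/2}=e^{-\tau/2}$.

For $\mu=0$ we may take $s=M$, which gives

$$\max\frac FD=\widetilde R_\infty^2\,\frac{1-\eta^M}{1-(1-\sigma)\eta^M}.$$

At $\sigma=1$ this is the value reached by the chain interferometer of Ref. [16], whose rising profile is our loading stage. Equation (14) shows that the chain is optimal per absorbed photon at every finite length.

## IV. Analysis of non-ideal effects

*Phase error.* The lock-free scheme is unaffected by $\varphi$, while a fixed ring is limited by Eq. (4). For small $\gamma$ and $\varphi$, Eq. (6) exceeds this limit as soon as

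$$|\varphi|>\gamma\sqrt{e/2-\sqrt{e/2}}\simeq0.44\,\gamma .$$

At $\gamma=10^{-3}$, a phase error of $0.44$ mrad is enough to put the ring behind, whatever its coupler.

*Finite time.* Consider an initially empty, locked ring with a fixed coupler, driven by arbitrarily shaped coherent light for $M$ round trips in total. Let $\rho=r\sqrt\eta$. For each polarization, the loop amplitudes $c_j$ start from $c_0=0$, and the injected photon number is at least $t^{-2}\sum_{j<M}|c_{j+1}-\rho c_j|^2$. We have the identity

$$\sum_{j=0}^{M-1}|c_{j+1}-\rho c_j|^2=(1-\rho)^2\sum_{j=1}^M|c_j|^2+\rho\sum_{j=0}^{M-1}|c_{j+1}-c_j|^2+\rho(1-\rho)|c_M|^2 .$$

For $c_0=0$, the discrete Wirtinger inequality [21] states that

$$\sum_{j=0}^{M-1}|c_{j+1}-c_j|^2\ge4\sin^2(\phi_M/2)\sum_{j=1}^M|c_j|^2,\qquad\phi_M=\frac{\pi}{2M+1}.$$

The left side of the identity is thus at least $|1-\rho e^{i\phi_M}|^2\sum_j|c_j|^2$. The inequality behind Eq. (4) then gives $\sum_ja_j^2\le N/g(\phi_M)$. The same argument run backward gives $\sum_jb_j^2\le\|w\|^2/g(\phi_M)$. With Eq. (16),

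$$\widetilde R_{\rm fixed}\le2\sqrt\eta/g(\phi_M).\tag{22}$$

For large $M$, a fixed ring therefore misses the limiting Fisher information by a fraction of at least about $\eta\pi^2/(2\gamma^2M^2)$. In Eq. (21) the missing fraction is $\eta^{M/2}$.

Table I compares the schemes.

**Table I.** Values of $\widetilde R^2/\widetilde R_\infty^2$ for coherent light and $\gamma\to0$, with at most $M=\tau/\gamma$ passes, evaluated from the formulas above.

| Scheme | Phase lock | $\tau=2$ | $\tau=4$ | $\tau=8$ | $\tau\to\infty$ |
|---|---|---|---|---|---|
| CW power recycling [8] | yes | – | – | – | $\lesssim\gamma/4$ |
| Best multipass cell | no | 0.541 | 0.541 | 0.541 | 0.541 |
| **This work, Eq. (5)** | no | **0.600** | **0.717** | **0.735** | **0.736** |
| Fixed ring, Eq. (22) | yes | $\le0.489$ | $\le0.776$ | $\le0.930$ | 1 |
| **This work, Eq. (15)** | yes | **0.629** | **0.865** | **0.982** | **1** |

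*A uniform polarizer.* The schedule (7) need not be followed closely. With the same factor $r$ after every pass of a long cell,

$$\frac F{4N}=(1-r^2)\sum_{j\ge1}\eta^j\Big(\frac{1-r^j}{1-r}\Big)^2=\frac{\eta(1-r^2)(1+\eta r)}{\gamma(1-\eta r)(1-\eta r^2)} .$$

For $r=1-\gamma/\sqrt2$ and small $\gamma$, this gives $\widetilde R^2/\widetilde R_\infty^2\simeq4/(3+2\sqrt2)\simeq0.686$. A single uniform coating thus already beats every ordinary multipass cell.

*Detection efficiency.* A detector efficiency $\eta_d$ multiplies the squared signal by $\eta_d$. It changes the variance bound to $\|w\|^2-\eta_d(1-\sigma)\|\xi_0\|^2$. Equation (14) therefore remains exact with a prefactor $\eta_d$ and with $\sigma$ replaced by $1-\eta_d(1-\sigma)$. Equation (5) is simply multiplied by $\eta_d$.

*Birefringence.* In both schemes the first-order signal is a sum of paths with nonnegative amplitudes. Suppose the lock-free scheme has a retardance of at most $\epsilon$ per pass, or the locked scheme has phase errors of that size. Each path then shifts by at most $M\epsilon$ relative to its reference. With coherent light and $M\epsilon\le\pi/2$, the SNR keeps at least a fraction $\cos(M\epsilon)$ of its value.

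*Finite rotation angle.* For either optimal scheme with coherent light and $K=N$, let $w$ be the unit vector along $\dot T(0)\alpha$. Then $f(\theta)={\rm Re}\,w^\dagger\dot T(\theta)\alpha$ is a real trigonometric polynomial of degree at most $M$. Our upper bounds hold at every $\theta$, so $|f(\theta)|\le f(0)$. Bernstein's inequality gives $|f''|\le M^2f(0)$, and hence

$$\widetilde R(\theta)\ge\widetilde R(0)\,\big(1-M^2\theta^2/2\big).$$

## V. Discussion and conclusion

Reference [8] uses the loss $\gamma=0.16$ of the experiment [4] and obtains $\widetilde R=2.24$, below the ceiling $2.5$ of Eq. (3). At the same loss, the best multipass cell gives $8.43$. A long lock-free cell with $k=6$ gives $9.83$. With only twelve round trips, Eq. (5) gives $8.97$ and Eq. (15) gives $9.21$, while every fixed ring stays below $8.34$.

At $\gamma=10^{-3}$, the scheme of Ref. [8] is limited to $31.6$. The best multipass cell gives about $1.47\times10^3$, and the lock-free optimum is about $1.72\times10^3$.

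Most of the gain over Ref. [8] comes from letting the rotation accumulate, a principle already used in multipass cells and cavities. The new content is the further gain over those methods, together with the proof that no passive network can do better. We do not surpass a perfectly locked cavity with unlimited time, and Eq. (14) shows that this is impossible within the model.

The comparisons assume equal loss per pass, so the insertion loss of polarizers and switches must be counted in $\gamma$. We have treated only optical quantum noise, and Eq. (5) is proved only for coherent light. The optimum for a partially stabilized phase remains open.

To summarize, we have found the best possible SNR of a recycled Faraday magnetometer with an uncontrolled loop phase, and with a locked loop and finitely many passes. In the first case, repeated partial postselection is optimal. It keeps the amplified rotation angle, needs no resonance, and exceeds the multipass Fisher information by a factor $e/2$ at small loss. In the second case, a three-stage schedule is optimal and converges exponentially to the cavity limit.
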